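\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\noindent\textit{Proof:}\par\noindent\ignorespaces}{\hfill$\blacksquare$\par\medskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}
\numberwithin{equation}{section}

\begin{document}

\title{Generalized Dirac matrices of minimal size and fractional wave
equations with $2n$ components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The wave equations generated by the $n$-th root of the d'Alembertian require
four matrices that linearize a sum of four $n$-th powers. The known general
constructions have size $n^{2}$. We give explicit matrices of size $2n$ for
every $n\geq 2$, and this size is the least possible. In geometric terms, the
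Fermat threefold of every degree is a linear Pfaffian and has Ulrich
complexity two. We also linearize five $n$-th powers in size $4n$, and $N$
powers in size at most $(4n)^{\lceil (N-1)/4\rceil }$, in place of the
classical $n^{\lfloor N/2\rfloor }$. For the resulting $2n$-component wave
equations we construct the Lorentz transformations, an invariant scalar
product and the Green function.
\end{abstract}

\section{Introduction}

The Dirac equation rests on a matrix square root of the d'Alembertian, and
the least size of this root fixes the number of components of the wave
function. Z\'{a}vada \cite{zav} extended the construction to roots of any
order $n$ and obtained covariant equations with derivatives of order $2/n$.
The algebraic input is a set of constant matrices satisfying
\begin{equation}
\Big(\sum_{\lambda =0}^{N-1}a_{\lambda }Q_{\lambda }\Big)^{n}
=\Big(\sum_{\lambda =0}^{N-1}a_{\lambda }^{n}\Big)I
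\qquad \text{for all }a_{\lambda }\in \mathbb{C},  \label{lin}
\end{equation}
with $N=4$. His matrices are $n^{2}\times n^{2}$, so the wave function has
$n^{2}$ components. Later work on fractional Dirac equations uses the same
size \cite{her,alb}.

The present paper determines how many components are really needed. Let
$d_{n}(N)$ be the least size of complex matrices obeying (\ref{lin}). We
prove that for every $n\geq 2$
\begin{equation}
d_{n}(4)=2n,\qquad d_{n}(5)\leq 4n,\qquad
d_{n}(N)\leq (4n)^{\lceil (N-1)/4\rceil }.  \label{main}
\end{equation}

Sec.~2 contains the main results. There we construct the matrices, prove
(\ref{main}) and draw the consequences for Fermat hypersurfaces. In Sec.~3 we
form the wave equation with $2n$ components and show that it is covariant in
the sense of \cite{zav}. Sec.~4 collects the conclusions and the questions
left open.

Relation (\ref{lin}) has a long history. Generalized Clifford algebras solve
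it in size $n^{\lfloor N/2\rfloor }$ \cite{mn,mor,fr}. That size is forced if
one demands $Q_{\nu }Q_{\lambda }=e^{2\pi i/n}Q_{\lambda }Q_{\nu }$ for
$\lambda <\nu $, but (\ref{lin}) does not demand this. In algebraic geometry,
solutions of size $rn$ correspond to Ulrich bundles of rank $r$ on the Fermat
hypersurface $x^{n}=\sum a_{\lambda }^{n}$ in $\mathbb{P}^{N}$. The tensor
product construction used there \cite{bh,bes,st} again gives the size
$n^{\lfloor N/2\rfloor }$, which is the best earlier bound for general $n$
known to us. Recent lower bounds for the rank can be found in \cite{lrt}.

More is known in low degree. Rank two occurs on every smooth cubic threefold
\cite{bea}, so the value $d_{3}(4)=6$ is not new. It also occurs on smooth
quartic threefolds containing a line with normal bundle
$\mathcal{O}\oplus \mathcal{O}(-1)$ \cite{bf}, and on the general quintic. On
the other hand, the general threefold of degree $n\geq 6$ in $\mathbb{P}^{4}$
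is not a linear Pfaffian \cite{bea}. The first equality in (\ref{main}) is
therefore a special property of the Fermat equation.

Several of our tools are borrowed. Lemma~\ref{pot} is the binomial theorem of
Potter \cite{pot}. The cancellations over roots of unity in
Lemmas~\ref{three} and~\ref{trace} are of the kind familiar from the Chambers
relation \cite{cha} and from cyclic monodromy matrices in the chiral Potts
model \cite{bs,tar}. The lower bound in Lemma~\ref{low} is the classical
argument that determinantal threefolds are singular. The new step is the
identity of Theorem~\ref{key}, from which all the upper bounds follow.

\section{Generalized Dirac matrices of minimal size}

We fix $n\geq 2$ and put
\begin{equation}
\alpha =e^{2\pi i/n},\qquad \eta =-e^{\pi i/n},\qquad
\varepsilon =(-1)^{n-1}.
\end{equation}
Then $\eta ^{2}=\alpha $ and $\eta ^{n}=\alpha ^{n(n-1)/2}=\varepsilon $. For
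commuting $u,v$ we have
\begin{equation}
\prod_{j=0}^{n-1}(u+\alpha ^{j}v)=u^{n}+\varepsilon v^{n}.  \label{prod}
\end{equation}
A number in a matrix identity stands for that multiple of the unit matrix.

\begin{definition}
\label{defU}Let $e_{j}$, with $j$ taken modulo $n$, be the standard basis of
$\mathbb{C}^{n}$. The matrices $S,T$ are given by $Se_{j}=e_{j+1}$ and
$Te_{j}=\alpha ^{j}e_{j}$, so that $S^{n}=T^{n}=I$ and $TS=\alpha ST$. We set
\begin{equation}
U_{1}=S,\qquad U_{2}=\eta S^{-1}T,\qquad U_{3}=\eta ST,\qquad
U_{4}=S^{-1}T^{2}.
\end{equation}
\end{definition}

\begin{lemma}
\label{pot}Let $X,Z$ be square matrices with $ZX=\alpha XZ$, and let $f$ be a
polynomial. Then
\begin{equation}
(X+Z)^{n}=X^{n}+Z^{n},  \label{pot1}
\end{equation}
\begin{equation}
\big(Xf(Z)\big)^{n}=X^{n}f(\alpha ^{n-1}Z)\cdots f(\alpha Z)f(Z).
\label{pot2}
\end{equation}
In particular $(XZ)^{n}=\varepsilon X^{n}Z^{n}$.
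\end{lemma}

\begin{pf}
In the expansion of $(X+Z)^{n}$ the coefficient of $X^{k}Z^{n-k}$ is the
Gaussian binomial coefficient. For $0<k<n$ it equals
$\prod_{j=1}^{k}(1-\alpha ^{n-j+1})/(1-\alpha ^{j})$, which is zero.
Relation (\ref{pot2}) follows by repeated use of $f(Z)X=Xf(\alpha Z)$.
\end{pf}

Two applications of (\ref{pot1}) show that $S,\ \eta ST,\ T$ satisfy
(\ref{lin}) with $N=3$. These are the generalized Pauli matrices, and they
give $d_{n}(3)\leq n$. To add further variables we shall replace $S$ by a
matrix $Y$ whose $n$-th power need not be a scalar.

\begin{lemma}
\label{three}Let $Y$ be an invertible matrix, and let $V$ satisfy $V^{n}=I$
and $VY=\alpha YV$. For $b_{1},b_{2},c\in \mathbb{C}$ put
\begin{equation}
\Phi =Y+(b_{1}+b_{2})V+(c+b_{1}b_{2}V)Y^{-1}V.  \label{three1}
\end{equation}
Then
\begin{equation}
\Phi ^{n}=b_{1}^{n}+b_{2}^{n}+Y^{n}
+(b_{1}^{n}b_{2}^{n}+\varepsilon c^{n})Y^{-n}.  \label{three2}
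\end{equation}
\end{lemma}

\begin{pf}
Put $P=Y^{-1}V$. Then $PY=\alpha YP$, and
$I=(YP)^{n}=\varepsilon Y^{n}P^{n}$ gives $P^{n}=\varepsilon Y^{-n}$. Since
$YP=V$, we can write
\begin{equation*}
\Phi =R+cP,\qquad R=Y(1+b_{1}P)(1+b_{2}P).
\end{equation*}
Here $PR=\alpha RP$, so (\ref{pot1}) gives
$\Phi ^{n}=R^{n}+\varepsilon c^{n}Y^{-n}$. By (\ref{pot2}) and (\ref{prod}),
\begin{equation*}
R^{n}=Y^{n}(1+\varepsilon b_{1}^{n}P^{n})(1+\varepsilon b_{2}^{n}P^{n})
=Y^{n}(1+b_{1}^{n}Y^{-n})(1+b_{2}^{n}Y^{-n}).
\end{equation*}
Expanding the last product we obtain (\ref{three2}).
\end{pf}

Suppose that $Y^{n}$ is a direct sum of $2\times 2$ blocks, each with
determinant $b_{1}^{n}b_{2}^{n}+\varepsilon c^{n}$. By the Cayley--Hamilton
theorem, the last two terms of (\ref{three2}) then add up to the trace of the
block. The next lemma allows us to make this trace a sum of $n$-th powers.

\begin{lemma}
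\label{trace}Let $q(t)=A+tB$ with square matrices $A,B$, and let
\begin{equation}
M(t)=q(\alpha ^{n-1}t)\cdots q(\alpha t)q(t).  \label{mono}
\end{equation}
Then $\Tr M(t)=\Tr A^{n}+\varepsilon t^{n}\Tr B^{n}$.
\end{lemma}

\begin{pf}
The substitution $t\rightarrow \alpha t$ permutes the factors in (\ref{mono})
cyclically, so it preserves the trace. Since $\Tr M(t)$ is a polynomial of
degree at most $n$, it can contain only the powers $t^{0}$ and $t^{n}$. Their
coefficients in $M(t)$ are $A^{n}$ and $\alpha ^{n(n-1)/2}B^{n}$.
\end{pf}

We can now state the central identity.

\begin{theorem}
\label{key}For $a_{0},\dots ,a_{4},y,z\in \mathbb{C}$ put
$b=a_{0}+\alpha a_{4}$ and define the $2n\times 2n$ matrix
\begin{equation}
\Phi =
\begin{pmatrix}
bT+a_{1}U_{1}+a_{2}U_{2}+a_{3}U_{3} & y\,(U_{3}-U_{4}) \\
z\,(U_{1}-U_{2}) & bT+a_{1}U_{2}+a_{2}U_{1}+a_{3}U_{4}
\end{pmatrix}.  \label{Phi}
\end{equation}
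If
\begin{equation}
yz=a_{2}a_{3}-a_{0}a_{4},  \label{quad}
\end{equation}
then
\begin{equation}
\Phi ^{n}=a_{0}^{n}+a_{1}^{n}+a_{2}^{n}+a_{3}^{n}+a_{4}^{n}.  \label{keyid}
\end{equation}
The same holds if $a_{0},\dots ,a_{4},y,z$ are elements of any commutative
$\mathbb{C}$-algebra which satisfy (\ref{quad}).
\end{theorem}

\begin{pf}
1) We begin with complex values satisfying (\ref{quad}) and
\begin{equation*}
\Delta :=(a_{1}a_{2})^{n}+(a_{0}a_{4})^{n}\neq 0.
\end{equation*}
Consider the following $2\times 2$ matrix and its adjugate:
\begin{equation*}
q(t)=
\begin{pmatrix}
a_{1}+\eta a_{3}t & \eta yt \\
z & a_{2}
\end{pmatrix},\qquad
\bar{q}(t)=
\begin{pmatrix}
a_{2} & -\eta yt \\
-z & a_{1}+\eta a_{3}t
\end{pmatrix}.
\end{equation*}
By (\ref{quad}),
\begin{equation}
\det q(t)=a_{1}a_{2}+\eta a_{0}a_{4}t.  \label{detq}
\end{equation}
In the decomposition $q(t)=A+tB$, the matrix $A$ is lower triangular with
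diagonal $a_{1},a_{2}$, and $B$ is upper triangular with diagonal
$\eta a_{3},0$. Hence Lemma~\ref{trace} and Eqs.~(\ref{prod}), (\ref{detq})
give, for $t^{n}=1$,
\begin{equation}
\Tr M(t)=a_{1}^{n}+a_{2}^{n}+a_{3}^{n},\qquad \det M(t)=\Delta .
\label{trdet}
\end{equation}

\noindent 2) On $\mathbb{C}^{2}\otimes \mathbb{C}^{n}$ put
\begin{equation*}
\hat{S}=I\otimes S,\qquad V=I\otimes T,\qquad
q(T)=A\otimes I+B\otimes T,\qquad Y=\hat{S}q(T).
\end{equation*}
Then $V^{n}=I$ and $VY=\alpha YV$. From $q(T)\hat{S}=\hat{S}q(\alpha T)$ and
$\hat{S}^{n}=I$ we get $Y^{n}=M(T)$. Thus $Y^{n}$ acts on the plane
$\mathbb{C}^{2}\otimes e_{j}$ as $M(\alpha ^{j})$. By (\ref{trdet}), $Y$ is
invertible, and the Cayley--Hamilton theorem on each plane gives
\begin{equation}
Y^{n}+\Delta Y^{-n}=a_{1}^{n}+a_{2}^{n}+a_{3}^{n}.  \label{CH}
\end{equation}

\noindent 3) We apply Lemma~\ref{three} with
\begin{equation*}
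b_{1}=a_{0},\qquad b_{2}=\alpha a_{4},\qquad c=\eta a_{1}a_{2}.
\end{equation*}
Since $\eta ^{2}=\alpha $, Eq.~(\ref{detq}) says that
$c+b_{1}b_{2}t=\eta \det q(t)$. Therefore
$(c+b_{1}b_{2}V)q(T)^{-1}=\eta \bar{q}(T)$, and the matrix (\ref{three1})
becomes
\begin{equation}
\hat{S}q(T)+bV+\eta \bar{q}(T)\hat{S}^{-1}V.  \label{Phi2}
\end{equation}
Using $\eta ^{2}TS^{-1}T=S^{-1}T^{2}=U_{4}$, we find that its first and third
terms are
\begin{equation*}
\begin{pmatrix}
a_{1}U_{1}+a_{3}U_{3} & yU_{3} \\
zU_{1} & a_{2}U_{1}
\end{pmatrix}
\qquad \text{and}\qquad
\begin{pmatrix}
a_{2}U_{2} & -yU_{4} \\
-zU_{2} & a_{1}U_{2}+a_{3}U_{4}
\end{pmatrix}.
\end{equation*}
So (\ref{Phi2}) is the matrix (\ref{Phi}). Moreover
$b_{1}^{n}+b_{2}^{n}=a_{0}^{n}+a_{4}^{n}$ and
$b_{1}^{n}b_{2}^{n}+\varepsilon c^{n}=\Delta $. Inserting (\ref{CH}) into
(\ref{three2}) proves (\ref{keyid}) when $\Delta \neq 0$.

\noindent 4) The polynomial $\kappa =yz-a_{2}a_{3}+a_{0}a_{4}$ is
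irreducible, and $\Delta $ does not vanish identically on the quadric
$\kappa =0$ in $\mathbb{C}^{7}$. Each entry of
$\Phi ^{n}-\sum a_{\lambda }^{n}$ is thus a polynomial in the seven variables
which vanishes on a dense subset of the quadric. By the Nullstellensatz it is
divisible by $\kappa $. This removes the condition $\Delta \neq 0$ and proves
the last assertion as well.
\end{pf}

\begin{example}
For $n=2$ we have $T=\sigma _{3}$, $U_{1}=U_{4}=\sigma _{1}$ and
$U_{2}=U_{3}=-\sigma _{2}$. The off-diagonal blocks of $\Phi ^{2}$ vanish, and
both diagonal blocks equal
\begin{equation*}
(a_{0}-a_{4})^{2}+a_{1}^{2}+(a_{2}+a_{3})^{2}-2yz.
\end{equation*}
Condition (\ref{quad}) cancels the mixed terms.
\end{example}

Before using the identity we record the restriction on the size.

\begin{lemma}
\label{low}Let $d\times d$ matrices satisfy (\ref{lin}) with $N\geq 2$, and
put $Q(a)=\sum a_{\lambda }Q_{\lambda }$ and
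$F=x^{n}-\sum a_{\lambda }^{n}$. Then $d=rn$ for an integer $r$, and
\begin{equation}
\det \big(x-Q(a)\big)=F^{r}.  \label{char}
\end{equation}
If $N\geq 4$, then $F$ is not the determinant of an $n\times n$ matrix of
linear forms, so $r\geq 2$.
\end{lemma}

\begin{pf}
The gradient of $F$ vanishes only at the origin of $\mathbb{C}^{N+1}$. Hence
$F$ is irreducible, because two homogeneous factors in at least three
variables would have a common nonzero root. The relation
\begin{equation*}
\big(x-Q(a)\big)\sum_{j=0}^{n-1}x^{n-1-j}Q(a)^{j}=F
\end{equation*}
shows that $\det (x-Q(a))$ divides $F^{d}$. This determinant is monic of
degree $d$ in $x$, and (\ref{char}) follows.

Now let $N\geq 4$ and suppose that $F=\det L$, where $L$ is a linear map from
$\mathbb{C}^{N+1}$ to the $n\times n$ matrices. The matrices of rank at most
$n-2$ form an irreducible cone of codimension $4$ \cite[Prop.~12.2]{har}. Its
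preimage under $L$ contains the origin, so it has dimension at least
$N+1-4\geq 1$. At a nonzero point of this preimage all minors of $L$ of order
$n-1$ vanish. Then the gradient of $\det L$ vanishes there too, which is a
contradiction.
\end{pf}

\begin{theorem}
\label{four}For every $n\geq 2$ the $2n\times 2n$ matrices
\begin{equation}
\begin{aligned}
Q_{0}&=\begin{pmatrix} T & 0 \\ 0 & T\end{pmatrix}, &\qquad
Q_{1}&=\begin{pmatrix} U_{1} & 0 \\ 0 & U_{2}\end{pmatrix}, \\[1mm]
Q_{2}&=\begin{pmatrix} U_{2} & 0 \\ U_{1}-U_{2} & U_{1}\end{pmatrix}, &\qquad
Q_{3}&=\begin{pmatrix} U_{3} & U_{3}-U_{4} \\ 0 & U_{4}\end{pmatrix}
\end{aligned}  \label{Q}
\end{equation}
satisfy (\ref{lin}) with $N=4$. No smaller matrices do so, that is,
$d_{n}(4)=2n$.
\end{theorem}

\begin{pf}
The choice $a_{4}=0$, $y=a_{3}$, $z=a_{2}$ satisfies (\ref{quad}) and turns
(\ref{Phi}) into $\sum a_{\lambda }Q_{\lambda }$. Thus (\ref{lin}) follows
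from Theorem~\ref{key}, and minimality follows from Lemma~\ref{low}.
\end{pf}

The fifth variable can be kept at the cost of doubling the size. This leads
to smaller matrices in higher dimensions as well.

\begin{theorem}
\label{many}For every $n\geq 2$ we have $2n\leq d_{n}(5)\leq 4n$. For every
$k\geq 0$,
\begin{equation}
\begin{gathered}
d_{n}(4k+1)\leq (4n)^{k},\qquad d_{n}(4k+2)\leq d_{n}(4k+3)\leq n(4n)^{k}, \\
d_{n}(4k+4)\leq 2n(4n)^{k}.
\end{gathered}  \label{bounds}
\end{equation}
In particular $d_{n}(N)\leq (4n)^{\lceil (N-1)/4\rceil }$.
\end{theorem}

\begin{pf}
1) The $2\times 2$ matrices
\begin{equation}
y=\begin{pmatrix} a_{3} & a_{0} \\ a_{4} & a_{2}\end{pmatrix},\qquad
z=\begin{pmatrix} a_{2} & -a_{0} \\ -a_{4} & a_{3}\end{pmatrix}  \label{yz}
\end{equation}
satisfy $yz=zy=a_{2}a_{3}-a_{0}a_{4}$. Together with the scalars they
generate a commutative algebra, to which Theorem~\ref{key} applies. After
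this substitution $\Phi $ is a $4n\times 4n$ matrix, linear in
$a_{0},\dots ,a_{4}$, which obeys (\ref{keyid}). Hence $d_{n}(5)\leq 4n$. The
lower bound is Lemma~\ref{low}.

\noindent 2) We use the standard composition of two solutions. Let
$Q_{\lambda }$ and $Q_{\nu }^{\prime }$ satisfy (\ref{lin}) with $N$ and
$N^{\prime }$ variables. The relation for $Q_{\nu }^{\prime }$ is a
polynomial identity, so it remains valid when its variables are replaced by
commuting matrices acting on another tensor factor. Replacing the first
variable by $Q(a)$ gives
\begin{equation*}
\Big(Q(a)\otimes Q_{0}^{\prime }
+\sum_{\nu \geq 1}a_{\nu }^{\prime }\,I\otimes Q_{\nu }^{\prime }\Big)^{n}
=\sum_{\lambda }a_{\lambda }^{n}+\sum_{\nu \geq 1}(a_{\nu }^{\prime })^{n}.
\end{equation*}
Thus $d_{n}(N+N^{\prime }-1)\leq d_{n}(N)d_{n}(N^{\prime })$, and in
particular $d_{n}(N+4)\leq 4n\,d_{n}(N)$. The bounds (\ref{bounds}) follow by
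induction from $d_{n}(1)=1$, $d_{n}(3)\leq n$ and $d_{n}(4)=2n$. The
inequality $d_{n}(N)\leq d_{n}(N+1)$ holds because a variable may be set to
zero.
\end{pf}

For all $n\geq 5$ and $N\geq 4$ the bounds (\ref{bounds}) are strictly
smaller than $n^{\lfloor N/2\rfloor }$.

The matrices (\ref{Q}) share one more property with the Dirac matrices: a
single antisymmetric matrix conjugates all of them to their transposes.

\begin{theorem}
\label{pfaff}Let $D$ be the diagonal matrix with
$De_{j}=\eta ^{j}\alpha ^{j(j+1)/2}e_{j}$ for $0\leq j<n$, and put
\begin{equation*}
C=\begin{pmatrix} 0 & D \\ -D & 0\end{pmatrix}.
\end{equation*}
For the matrices (\ref{Q}), all the products $CQ_{\lambda }$ are
antisymmetric, and
\begin{equation}
\Pf\big(xC-CQ(a)\big)=\Pf(C)\,
\big(x^{n}-a_{0}^{n}-a_{1}^{n}-a_{2}^{n}-a_{3}^{n}\big).  \label{pfid}
\end{equation}
\end{theorem}

\begin{pf}
The diagonal entries of $D$ satisfy $D_{j+1}=\eta \alpha ^{j+1}D_{j}$. This
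holds also for $j=n-1$, with $D_{n}=D_{0}$, because
$\eta ^{n}\alpha ^{n(n+1)/2}=1$. Hence $DS=\eta TSD$. Since
$S^{\top }=S^{-1}$,
\begin{equation*}
(DU_{2})^{\top }=\eta TSD=DU_{1},\qquad
(DU_{4})^{\top }=T^{2}SD=\eta ^{-1}DTS=DU_{3}.
\end{equation*}
Also $DT$ is symmetric. For the blocks $\Phi _{ij}$ of (\ref{Phi}) it follows
that $D\Phi _{12}$ and $D\Phi _{21}$ are antisymmetric and that
$(D\Phi _{11})^{\top }=D\Phi _{22}$. These are exactly the conditions for
$C\Phi $ to be antisymmetric. In particular $CQ(a)$ is antisymmetric.

By (\ref{char}), with $r=2$, the two sides of (\ref{pfid}) have the same
square. They also have the same nonzero coefficient of $x^{n}$, so they are
equal.
\end{pf}

Let us translate these results into geometry. A smooth hypersurface $F=0$ of
degree $n$ carries an Ulrich bundle of rank $r$ if and only if $F^{r}$ is the
determinant of an $rn\times rn$ matrix of linear forms
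\cite[Prop.~2.1]{beu}. The least such $r$ is the Ulrich complexity of the
hypersurface. Lemma~\ref{low} and Theorems~\ref{four}--\ref{pfaff} therefore
give the following.

\begin{corollary}
For every $n\geq 2$, the complex Fermat threefold of degree $n$ is a linear
Pfaffian and has Ulrich complexity exactly $2$. The Fermat fourfold of degree
$n$ carries an Ulrich bundle of rank $4$. For $N\geq 2$, the Fermat
hypersurface of degree $n$ in $\mathbb{P}^{N}$ has Ulrich complexity at most
$(4n)^{\lceil (N-1)/4\rceil }/n$.
\end{corollary}

For comparison, the construction of \cite{bh} gives rank $n$ on both the
threefold and the fourfold.

\section{Wave equations with $2n$ components}

With the matrices (\ref{Q}) we put $\gamma _{0}=Q_{0}$ and
$\gamma _{l}=e^{\pi i/n}Q_{l}$ for $l=1,2,3$. For each $\lambda $ we fix a
continuous function $\pi _{\lambda }$ of the real variable $p_{\lambda }$
such that $\pi _{\lambda }^{n}=p_{\lambda }^{2}$, and $\pi _{\lambda }>0$ for
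$p_{\lambda }>0$. Both $|p_{\lambda }|^{2/n}$ and $(p_{\lambda }+i0)^{2/n}$
are allowed. For a mass $m>0$ and $\mu =m^{2/n}$, the wave equation in the
$p$-representation is
\begin{equation}
\big(\Gamma (p)-\mu \big)\Psi (p)=0,\qquad
\Gamma (p)=\sum_{\lambda =0}^{3}\pi _{\lambda }\gamma _{\lambda }.
\label{wave}
\end{equation}
It has the form introduced in \cite{zav}, but $\Psi $ now takes values in
$\mathbb{C}^{2n}$.

\begin{theorem}
\label{waveth}For all real $p$, with $p^{2}=p_{0}^{2}-|\vec{p}\,|^{2}$,
\begin{equation}
\Gamma (p)^{n}=p^{2},\qquad
\det \big(\Gamma (p)-\mu \big)=(p^{2}-m^{2})^{2}.  \label{root}
\end{equation}
At each point of the mass shell, the solutions of (\ref{wave}) form a space
of dimension two. No constant matrices $\gamma _{\lambda }$ of size less than
$2n$ satisfy the first relation in (\ref{root}).
\end{theorem}

\begin{pf}
The relations (\ref{root}) follow from Theorem~\ref{four} and
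Eq.~(\ref{char}). On the mass shell $\Gamma ^{n}=\mu ^{n}\neq 0$, so $\Gamma $
is diagonalizable. Its characteristic polynomial is $(x^{n}-\mu ^{n})^{2}$,
so the eigenvalue $\mu $ has multiplicity two.

Finally, the four $\pi _{\lambda }$ vary independently over infinite sets.
For any constant matrices, the relation $\Gamma (p)^{n}=p^{2}$ is therefore a
polynomial identity in the $\pi _{\lambda }$. After the phases $e^{\pi i/n}$
are removed it becomes (\ref{lin}), and Lemma~\ref{low} applies.
\end{pf}

\subsection{Diagonal form}

We follow the strategy of \cite{zav}, which is to diagonalize $\Gamma $ and
to define the Lorentz transformations in the diagonal frame. The explicit
diagonalizing matrix of that paper depends on the tensor product form of its
matrices. We use instead Kato's transport of spectral projectors
\cite[Ch.~II, \S 4]{kat}. For $p^{2}>0$ put
\begin{equation}
\rho (p)=\pi _{0}\,(p^{2}/p_{0}^{2})^{1/n},
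\end{equation}
where the root is positive. Then $\rho ^{n}=p^{2}$. The factor
$\pi _{0}|p_{0}|^{-2/n}$ is a root of unity which depends only on the sign of
$p_{0}$. Hence $\rho $ is invariant under proper orthochronous Lorentz
transformations.

\begin{lemma}
\label{diag}On the region $p^{2}>0$ there is a continuous invertible matrix
function $K(p)$ such that
\begin{equation}
K(p)^{-1}\Gamma (p)K(p)=\rho (p)\,I\otimes T.  \label{diag1}
\end{equation}
\end{lemma}

\begin{pf}
For $0\leq s\leq 1$ define
\begin{equation*}
\Gamma _{s}=\pi _{0}\Big(\frac{p^{2}+s^{n}|\vec{p}\,|^{2}}{p_{0}^{2}}\Big)^{1/n}
\gamma _{0}+s\sum_{l=1}^{3}\pi _{l}\gamma _{l}.
\end{equation*}
This path joins $\Gamma _{0}=\rho \,I\otimes T$ to $\Gamma _{1}=\Gamma (p)$.
By Theorem~\ref{four}, $\Gamma _{s}^{n}=\rho ^{n}$ along the whole path. Thus
$\Gamma _{s}=\sum_{k=0}^{n-1}\alpha ^{k}\rho \,\Pi _{k}(s)$, where
\begin{equation*}
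\Pi _{k}(s)=\frac{1}{n}\sum_{j=0}^{n-1}
\Big(\frac{\Gamma _{s}}{\alpha ^{k}\rho }\Big)^{j},\qquad
\Pi _{l}\Pi _{k}=\delta _{lk}\Pi _{l},\qquad \sum_{k}\Pi _{k}=I.
\end{equation*}
Put $\Omega =\sum_{k}\Pi _{k}^{\prime }\Pi _{k}$, where the prime denotes
$d/ds$. Differentiation gives
$\Pi _{l}\Pi _{k}^{\prime }=\delta _{lk}\Pi _{l}^{\prime }-\Pi _{l}^{\prime }\Pi _{k}$,
so $\Pi _{l}\Omega =\Pi _{l}^{\prime }\Pi _{l}-\Pi _{l}^{\prime }$. Since
$\Omega \Pi _{l}=\Pi _{l}^{\prime }\Pi _{l}$, we obtain
$[\Omega ,\Pi _{l}]=\Pi _{l}^{\prime }$.

Let $K_{s}$ solve the linear equation $K_{s}^{\prime }=\Omega K_{s}$ with
$K_{0}=I$. It is invertible, and it is continuous in $p$ because $\Omega $ is
continuous in $(s,p)$. The derivative of $K_{s}^{-1}\Pi _{l}(s)K_{s}$ is
$K_{s}^{-1}(\Pi _{l}^{\prime }-[\Omega ,\Pi _{l}])K_{s}=0$. Hence
$K_{s}^{-1}\Gamma _{s}K_{s}=\Gamma _{0}$, and we take $K(p)=K_{1}$.
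\end{pf}

\subsection{Lorentz transformations and scalar product}

Let $g\in SL(2,\mathbb{C})$ act on momenta in the usual way. For $p^{2}>0$
let $L_{p}\in SL(2,\mathbb{C})$ be the pure boost which takes
$(\mathrm{sgn}(p_{0})\sqrt{p^{2}},\vec{0}\,)$ to $p$. The Wigner rotation
$w(g,p)=L_{gp}^{-1}gL_{p}$ belongs to $SU(2)$. We define
\begin{equation}
\Lambda (g,p)=K(gp)\big(w(g,p)\otimes I\big)K(p)^{-1},\qquad
W(p)=\big(K(p)K(p)^{\dagger }\big)^{-1}.  \label{Lam}
\end{equation}
The matrix $W(p)$ is Hermitian and positive definite.

\begin{theorem}
\label{cov}For $p^{2}>0$ and $g,h\in SL(2,\mathbb{C})$,
\begin{gather}
\Gamma (gp)=\Lambda (g,p)\Gamma (p)\Lambda (g,p)^{-1},  \label{cov1} \\
\Lambda (gh,p)=\Lambda (g,hp)\Lambda (h,p),\qquad
\Lambda (g,p)^{\dagger }W(gp)\Lambda (g,p)=W(p).  \label{cov2}
\end{gather}
Consider the measurable solutions of (\ref{wave}) on the shell $p^{2}=m^{2}$,
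$p_{0}>0$, for which
\begin{equation}
\Vert \Psi \Vert ^{2}=\int \Psi (p)^{\dagger }W(p)\Psi (p)\,
\frac{d^{3}p}{p_{0}}  \label{norm}
\end{equation}
is finite. Let $g$ followed by a translation $\xi $ act on them by
\begin{equation}
\Psi ^{\prime }(p)=e^{ip\xi }\Lambda (g,g^{-1}p)\Psi (g^{-1}p).  \label{rep}
\end{equation}
This action is the irreducible unitary representation of the covering of the
Poincar\'{e} group with mass $m$ and spin $1/2$.
\end{theorem}

\begin{pf}
The matrix $w\otimes I$ commutes with $I\otimes T$, and
$\rho (gp)=\rho (p)$. So (\ref{cov1}) follows from (\ref{diag1}). The
relations (\ref{cov2}) follow from $w(gh,p)=w(g,hp)w(h,p)$ and
$w^{\dagger }w=I$.

On the positive shell $\rho =\mu $. By (\ref{diag1}) the solutions are
exactly the functions
\begin{equation*}
\Psi (p)=K(p)\big(\chi (p)\otimes e_{0}\big),\qquad \chi (p)\in \mathbb{C}^{2}.
\end{equation*}
In terms of $\chi $, the integral (\ref{norm}) is
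$\int \chi ^{\dagger }\chi \,d^{3}p/p_{0}$, and (\ref{rep}) reads
$\chi ^{\prime }(p)=e^{ip\xi }w(g,g^{-1}p)\chi (g^{-1}p)$. This is Wigner's
realization of the stated representation \cite{wig}.
\end{pf}

As in \cite{zav}, the matrices $\Lambda $ depend on the momentum, and the
spin is assigned by choosing a representation of the rotation group in the
diagonal frame. What the equation itself fixes is the number of independent
solutions for a given momentum on the shell. That number is $n$ for the
equations of \cite{zav}. For (\ref{wave}) it is two for every $n$, as it is
for the Dirac equation.

\subsection{Green function}

By (\ref{root}), for $p^{2}\neq m^{2}$ the inverse of $\Gamma (p)-\mu $ is
\begin{equation}
G(p)=\frac{1}{p^{2}-m^{2}}\sum_{j=0}^{n-1}\mu ^{n-1-j}\Gamma (p)^{j}.
\label{green}
\end{equation}
On the mass shell the sum in (\ref{green}) equals $n\mu ^{n-1}$ times the
spectral projector onto the two-dimensional space of solutions. The passage
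to the $x$-representation requires a prescription at the poles, as in
\cite{zav}. For $n>2$ the equation in that representation remains non-local.

\section{Summary and concluding remarks}

We have shown that the least size of four generalized Dirac matrices of order
$n$ is $2n$, and Eq.~(\ref{Q}) gives matrices which attain it. The number of
components of the fractional wave equation thus drops from $n^{2}$ to $2n$,
and it cannot be lowered further. The smaller equation is covariant, has a
positive invariant scalar product, and carries a single spin $1/2$
representation on its positive energy solutions.

The same identity gives an explicit Pfaffian representation of every Fermat
threefold, and an Ulrich bundle of rank four on every Fermat fourfold. In
both cases the rank is independent of the degree. For $N$ variables it lowers
the exponent of $n$ in the size from $\lfloor N/2\rfloor $ to
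$\lceil (N-1)/4\rceil $.

Some questions remain open. We have not decided whether five matrices exist
in size $2n$ for every $n$, as they do for $n=2$, and we do not claim that
the bounds (\ref{bounds}) are sharp for $N\geq 5$. It would be interesting to
know whether $d_{n}(N)/n$ stays bounded in $n$ for each fixed $N$, which we
have proved for $N\leq 5$. Also, the matrices $Q_{2},Q_{3}$ in (\ref{Q}) are
not unitary, unlike those of \cite{zav}. This plays no role in
Theorem~\ref{cov}, but the least size of unitary solutions of (\ref{lin}) is
a separate problem. Finally, only free equations have been treated, and the
problem of interaction raised in \cite{zav} is not addressed here.

\end{document}
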